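\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Explicit nondegenerate tensors in every format}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of constructing, in deterministic polynomial time, a tensor with nonzero hyperdeterminant over a given finite field. Such tensors were known in boundary formats, but, to our knowledge, not in general formats, nor in the cubical format $n\times n\times n$. We solve the problem in every format, provided the characteristic exceeds a bound that is linear in the side lengths.

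Let the format be $(k_1+1)\times\cdots\times(k_r+1)$, and let $\kappa=\sum_a k_a-\max_a k_a$. We prove the following.

\smallskip
(1) The tensor with entries $(i_1+\cdots+i_r)!$ is nondegenerate if and only if the characteristic is zero or greater than $\kappa$. For the cubical format the condition is $p>2n-2$.

(2) Every format has an explicit nondegenerate integer tensor with entries between $0$ and $2\kappa$.

(3) When the factorials are replaced by rising factorials in a parameter, the hyperdeterminant splits into linear factors. We find all its roots, and all the primes that divide its content.

(4) The same numbers give explicit smooth complete intersections of forms of any given multidegree in a product of projective spaces, in zero or large enough characteristic.

\smallskip
The problem remains open for finite fields of characteristic at most $\kappa$.
\end{abstract}

\section{Introduction}\label{sintro}

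The hyperdeterminant of Cayley, developed in general by Gelfand, Kapranov and Zelevinsky \cite{GKZ}, extends the determinant from matrices to tensors. It vanishes when the hypersurface cut out by the tensor in a product of projective spaces is singular. The remaining tensors are called nondegenerate, and they play the role of invertible matrices.

An invertible matrix is trivial to write down. A nondegenerate tensor is not. The obvious candidate, the diagonal $n\times n\times n$ tensor, is degenerate as soon as $n\ge3$. A random tensor over a large field is nondegenerate with high probability, but no efficient way of checking the outcome is known. The degree of the hyperdeterminant of the cubical format grows exponentially with $n$. Testing it for zero was conjectured to be NP-hard by Hillar and Lim \cite{HL}, and hardness has been proved for tensors of order four by Narayanan \cite{Nhard}. So we face a derandomization problem: find an explicit point at which a polynomial does not vanish, when we cannot even evaluate the polynomial.

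The problem has become concrete through cryptography based on tensor isomorphism, which uses cubical tensors over finite fields. Ran and Samardjiska \cite{RS} attacked the tensors that contain what they call a triangle, which is a witness of degeneracy. Narayanan \cite{Nkeys} then gave samplers whose output is always nondegenerate. They work in the {\em boundary formats}, such as $(2k+1)\times(k+1)\times(k+1)$. There the hyperdeterminant is a resultant, and structured nondegenerate tensors are classical \cite{GKZ,WZ}. The cubical format, and the interior formats in general, are not covered by this theory.

Over a field with a nontrivial valuation, the interior formats can be handled by a toric degeneration, following \cite{GKZ}. We recall the argument in Section~\ref{storic}. It gives nothing explicit over a finite field: it produces a tensor depending on a parameter $t$, and the only available bound on the number of bad values of $t$ is exponential. Poonen's Bertini theorem over finite fields \cite{Poonen} does not apply either, since it needs the degree to be large, and a tensor has degree one in each group of variables.

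This article gives one formula that works in all formats, over every field whose characteristic is not too small. We now state the results precisely.

\subsection{The problem}\label{sproblem}

Let $F$ be a field and $\bar F$ its algebraic closure. A tensor of {\em format} $(k_1+1)\times\cdots\times(k_r+1)$, with $r\ge2$ and $k_a\ge0$, is an array $T=(T_I)$ of elements of $F$ indexed by $I=(i_1,\ldots,i_r)$, $0\le i_a\le k_a$. We identify it with the multilinear form
\[
T(x_1,\ldots,x_r)=\sum_I T_I\,x_{1,i_1}\cdots x_{r,i_r},\qquad x_a\in\bar F^{k_a+1}.
\]
Throughout the article,
\[
|I|=i_1+\cdots+i_r,\qquad K=k_1+\cdots+k_r,\qquad \kappa=K-\max_a k_a .
\]

\begin{defn}\label{ddeg}
The tensor $T$ is {\em degenerate} if there are nonzero vectors $x_a\in\bar F^{k_a+1}$, $1\le a\le r$, such that for every $a$ the linear form
\[
T(x_1,\ldots,x_{a-1},\,\cdot\,,x_{a+1},\ldots,x_r)
\]
is zero. We call $(x_1,\ldots,x_r)$ a {\em witness}. If there is no witness, $T$ is {\em nondegenerate}.
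\end{defn}

Call a format {\em admissible} if $1\le k_a\le\kappa$ for all $a$. In an admissible format the degenerate tensors over $\C$ form an irreducible hypersurface (cf.\ Chapter 14, Theorem 1.3 in \cite{GKZ}). Its equation, normalized to be irreducible over $\Z$, is the {\em hyperdeterminant} $\Det$. It is defined up to sign, and it detects degeneracy in every characteristic (cf.\ Lemma~\ref{lreduction}). An admissible format is a {\em boundary format} if $\max_a k_a=\kappa$, and an {\em interior format} otherwise.

\begin{problem}\label{pmain}
Given a format and a finite field $F$, construct a nondegenerate tensor of that format over $F$ in deterministic polynomial time.
\end{problem}

\subsection{The factorial tensor}\label{sfactorial}

For $\alpha\in F$, let $(\alpha)_s=\alpha(\alpha+1)\cdots(\alpha+s-1)$, with $(\alpha)_0=1$. Let $H_\alpha$ be the tensor with entries
\begin{equation}\label{eqH}
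(H_\alpha)_I=(\alpha)_{|I|}.
\end{equation}
Thus $H_1$ has entries $(i_1+\cdots+i_r)!$.

\begin{theorem}\label{tmain}
For every format, every field $F$, and every $\alpha\in F$, the tensor $H_\alpha$ is nondegenerate if and only if
\begin{equation}\label{eqcond}
\kappa!\,(\alpha)_\kappa\neq0\quad\text{in } F .
\end{equation}
In particular, $H_1$ is nondegenerate if and only if the characteristic of $F$ is zero or greater than $\kappa$.
\end{theorem}

The entries of $H_1$ are drawn from a list of $K+1$ values, which can be computed with $O(K)$ operations in the prime field. Hence Theorem~\ref{tmain} solves Problem~\ref{pmain} in every format in characteristic $p>\kappa$, with no field extension. For the format $n\times n\times n$ it gives a symmetric nondegenerate tensor over $\F_p$ for every prime $p\ge 2n-1$.

\subsection{Integer tensors and a product formula}

The toric degeneration gives integer tensors whose entries have about $K^2/4$ bits. Theorem~\ref{tmain} lowers this to $\log_2K+1$ bits.

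\begin{theorem}\label{tinteger}
Suppose $\kappa\ge1$, and let $p$ be a prime with $\kappa<p\le2\kappa$. The integer tensor whose entry at $I$ is the residue of $|I|!$ in $\{0,\ldots,p-1\}$ is nondegenerate over $\C$.
\end{theorem}

Such a prime exists by Bertrand's postulate.

For square matrices, Theorem~\ref{tmain} is a consequence of the classical evaluation
$\det\big((\alpha)_{i+j}\big)_{0\le i,j\le k}=\prod_{j=0}^k j!\,(\alpha)_j$.
The shape of this formula persists in all admissible formats.

\begin{theorem}\label{tproduct}
In every admissible format,
\[
\Det(H_\alpha)=C\prod_{j=0}^{\kappa-1}(\alpha+j)^{m_j}\qquad\text{in }\Z[\alpha],
\]
where every $m_j$ is positive, and $C$ is a nonzero integer whose prime divisors are exactly the primes $p\le\kappa$.
\end{theorem}

For example, in the format $2\times2\times2$ we have $\kappa=2$, and Cayley's formula gives $\Det(H_\alpha)=4\alpha^2(\alpha+1)$.

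\subsection{Smooth complete intersections}

Let $P_k$ be the space of polynomials in $z$ over $\bar F$ of degree at most $k$, so that $\PP(P_k)=\PP^k$. Let $\lambda_\alpha$ be the linear functional on $\bar F[z]$ given by $\lambda_\alpha(z^s)=(\alpha)_s$.

\begin{theorem}\label{tci}
Let $c$, $n_1,\ldots,n_l$ and $d_1,\ldots,d_l$ be positive integers. Suppose the characteristic of $F$ is zero or greater than $c-1+\sum_b d_bn_b$. Then the $c$ forms
\[
G_j(f_1,\ldots,f_l)=\lambda_1\big(z^jf_1^{d_1}\cdots f_l^{d_l}\big),\qquad 0\le j<c,\quad f_b\in P_{n_b},
\]
of multidegree $(d_1,\ldots,d_l)$ define a subscheme of $\PP^{n_1}\times\cdots\times\PP^{n_l}$ that is smooth of codimension $c$ at each of its points.
\end{theorem}

\subsection{Proof technique}\label{stechnique}

The tensor $H_\alpha$ is a Hankel tensor. If its arguments are read as polynomials $f_a\in P_{k_a}$, then
\begin{equation}\label{eqhankel}
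H_\alpha(f_1,\ldots,f_r)=\lambda_\alpha(f_1\cdots f_r).
\end{equation}
The proof of nondegeneracy has two steps.

The first step holds for any Hankel tensor. A witness forces the functional, restricted to $P_K$, to depend only on $e_c$ Taylor coefficients at each of finitely many points $c$ of the projective line. These numbers satisfy $\sum_c(e_c+1)\le K$. The geometry here is the duality of multiple root loci of binary forms, studied by Oeding \cite{Oeding} and by Lee and Sturmfels \cite{LS}. We prove what we need directly, in any characteristic.

The second step uses the choice of the functional. It vanishes on the image of a first order differential operator. Such an operator needs $e+1$ Taylor coefficients of its input to produce $e$ prescribed coefficients of its output. The inequality from the first step is exactly what is needed to do this at all the points at once. Hence the functional vanishes on all of $P_K$, which is absurd.

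The ingredients of the second step are classical. For $\alpha>0$, the functional $\lambda_\alpha$ is integration against the normalized Laguerre weight $z^{\alpha-1}e^{-z}/\Gamma(\alpha)$, and the operator comes from integration by parts. The observation that differentiation costs one unit for each {\em distinct} point is the basis of the Mason--Stothers theorem \cite{Stothers,Mason}. The idea of drawing explicit test points from solutions of differential equations has recently been used to construct hitting sets in \cite{OpenAI,BLMSSS}. What is new here is that the count matches the degeneracy condition for tensors with no loss.

Hankel tensors of factorials also appear in Luque and Thibon \cite{LT}. That work concerns Cayley's other hyperdeterminant, a signed sum over tuples of permutations, which does not detect degeneracy.

\subsection*{Organization of the paper}

Section~\ref{sprelim} treats reduction modulo a prime and recalls the toric construction. Sections~\ref{shankel} and \ref{soperator} contain the two steps above. Theorem~\ref{tmain} is proved in Section~\ref{sproof}, and Theorems~\ref{tinteger}--\ref{tci} in Section~\ref{sconsequences}. Section~\ref{sdiscuss} describes the case that is left open.

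\section{Degeneracy and valuations}\label{sprelim}

This section collects two facts that are standard in substance. Neither is used in the proof of Theorem~\ref{tmain}.

\subsection{Reduction modulo a prime}

\begin{lemma}\label{lreduction}
(a) If an integer tensor is degenerate over $\C$, then its reduction modulo every prime is degenerate.

(b) In an admissible format, a tensor $T$ over any field is degenerate if and only if $\Det(T)=0$.
\end{lemma}

\begin{proof}
Let $N=\prod_a(k_a+1)$. Let $\mathcal I\subseteq\A^N_\Z\times\prod_a\PP^{k_a}_\Z$ be the closed subscheme of pairs consisting of a tensor and a witness. Consider a standard chart, on which one coordinate of each $x_a$ equals $1$. On this chart, a unipotent change of basis turns each $x_a$ into a basis vector. The equations of $\mathcal I$ then say that certain entries of the transformed tensor vanish. So $\mathcal I$ is covered by affine spaces over $\Z$, any two of which meet. It is therefore irreducible, and its generic point has characteristic zero.

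The projection $\mathcal I\to\A^N_\Z$ is proper. Hence its image $\mathcal D$ is closed and irreducible, and $\mathcal D$ is the closure of its fibre over $\Q$. A tensor over a field is degenerate if and only if the fibre of $\mathcal I$ over it is nonempty, that is, if and only if it lies in $\mathcal D$.

Part (a) holds because $\mathcal D$ is defined by integer polynomials. In (b), the fibre of $\mathcal D$ over $\Q$ is the zero set of $\Det$. Since $\Det$ is irreducible over $\Z$, the closure of this fibre is the zero set of $\Det$ in $\A^N_\Z$.
\end{proof}

\subsection{The toric construction}\label{storic}

The next result is an instance of the relation between discriminants and regular triangulations in Chapter 10 of \cite{GKZ}, applied to the staircase triangulation of a product of simplices. We give a direct proof for completeness.

\begin{prop}\label{ptoric}
Let $v$ be a non-archimedean valuation on $F$, and let $t\in F^*$ satisfy $v(t)>0$. Then the tensor $T_I=t^{|I|(K-|I|)}$ is nondegenerate.
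\end{prop}

\begin{proof}
Extend $v$ to $\bar F$, and suppose $(x_a)$ is a witness. Put $w_I=T_I\prod_ax_{a,i_a}$. Some $w_I$ is nonzero, and
\begin{equation}\label{eqslices}
\sum_{I:\,i_a=i}w_I=0\qquad\text{for all $a$ and $i$}.
\end{equation}
Let $\mathcal C$ be the set of indices $I$ at which $v(w_I)$ is least.

Suppose $I,J\in\mathcal C$ are incomparable in the coordinatewise order. Then $|I\wedge J|<\min(|I|,|J|)$ and $|I\wedge J|+|I\vee J|=|I|+|J|$. The products $w_{I\wedge J}w_{I\vee J}$ and $w_Iw_J$ involve the same coordinates of the $x_a$. Since $s(K-s)$ is strictly concave in $s$, the first product has the smaller valuation. This is impossible, so $\mathcal C$ is a chain.

The largest element of a chain has a coordinate in which it differs from all the other elements. The corresponding sum (\ref{eqslices}) has exactly one term of least valuation, so it cannot vanish.
\end{proof}

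Every field that is not algebraic over a finite field has such a valuation. This is why Problem~\ref{pmain} is stated for finite fields.

\section{Degenerate Hankel tensors}\label{shankel}

In this section we determine what a witness says about the functional that defines a Hankel tensor.

Write $\PP^1=\bar F\cup\{\infty\}$. For a nonzero $h\in P_k$ and $c\in\bar F$, let $\ord_ch$ be the order of vanishing of $h$ at $c$. Let $\ord_\infty h=k-\deg h$. This last number depends on the space $P_k$ in which $h$ is considered. With this convention, $\sum_{c\in\PP^1}\ord_ch=k$. The zero polynomial has infinite order everywhere.

Fix nonzero polynomials $f_a\in P_{k_a}$, $1\le a\le r$. Put
\begin{equation}\label{eqW}
W=\sum_{a=1}^r\Big(\prod_{b\neq a}f_b\Big)P_{k_a}\ \subseteq\ P_K .
\end{equation}
By (\ref{eqhankel}), the tuple $(f_1,\ldots,f_r)$ is a witness for $H_\alpha$ if and only if $\lambda_\alpha(W)=0$. For $c\in\PP^1$, put
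\begin{equation}\label{eqe}
n_c=\sum_a\ord_cf_a,\qquad \mu_c=\max_a\ord_cf_a,\qquad e_c=n_c-\mu_c .
\end{equation}

\begin{lemma}\label{ltangent}
$W=\{h\in P_K:\ \ord_ch\ge e_c\text{ for all }c\in\PP^1\}$.
\end{lemma}

\begin{proof}
For a finitely supported function $E:\PP^1\to\Z_{\ge0}$, let $L(E)$ be the space of rational functions with a pole of order at most $E(c)$ at every $c$. By partial fractions, $L(E)$ has a basis consisting of
\[
1,\qquad (z-c)^{-j}\ \ (c\in\bar F,\ 1\le j\le E(c)),\qquad z^j\ \ (1\le j\le E(\infty)).
\]
It follows that $L(E_1)+\cdots+L(E_r)=L(\max_aE_a)$.

Take $E_a(c)=\ord_cf_a$. Then $f_a^{-1}P_{k_a}=L(E_a)$. Writing $f=f_1\cdots f_r$, we get $W=f\cdot L(\mu)$.

A rational function $h$ lies in $f\cdot L(\mu)$ if and only if it vanishes to order at least $n_c-\mu_c=e_c\ge0$ at every finite $c$, and $\deg h\le\deg f+\mu_\infty$. The first condition makes $h$ a polynomial. Since $\deg f=K-n_\infty$, the second says that $\deg h\le K-e_\infty$.
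\end{proof}

\begin{lemma}\label{lbudget}
The numbers $e_c$ satisfy
\begin{equation}\label{eqbudget}
e_c\le\kappa\quad\text{for all }c,\qquad\text{and}\qquad\sum_{c:\,e_c>0}(e_c+1)\le K .
\end{equation}
\end{lemma}

\begin{proof}
Choose $a_0$ with $k_{a_0}$ maximal. Since $\mu_c\ge\ord_cf_{a_0}$, we have
\[
e_c\le\sum_{a\neq a_0}\ord_cf_a\le\sum_{a\ne a_0}k_a=\kappa .
\]
If $e_c>0$, then $\mu_c\ge1$, and so $e_c+1\le n_c$. Finally, $\sum_cn_c=K$.
\end{proof}

\section{A first order operator}\label{soperator}

In this section we show that a space as in Lemma~\ref{ltangent}, together with the image of one differential operator, spans $P_K$.

Define
\[
Dh=z\,h'+(\alpha-z)\,h .
\]
Then
\begin{equation}\label{eqD}
Dz^s=(\alpha+s)z^s-z^{s+1}.
\end{equation}
So $D$ maps $P_{K-1}$ into $P_K$, where $P_{-1}=0$. Since $(\alpha)_{s+1}=(\alpha+s)(\alpha)_s$, we also have
\begin{equation}\label{eqparts}
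\lambda_\alpha\circ D=0 .
\end{equation}
Below, orders at infinity are taken in $P_{K-1}$ for the argument of $D$, and in $P_K$ for its value.

We first solve the equation $Dh=u$ to a given order at a single point.

\begin{lemma}\label{llocal}
Assume (\ref{eqcond}). Let $c\in\PP^1$ and $1\le e\le\min(\kappa,K-1)$.

(a) If $h\in P_{K-1}$ and $\ord_ch\ge e+1$, then $\ord_c(Dh)\ge e$.

(b) For every $u\in P_K$ there is $h\in P_{K-1}$ with $\ord_c(u-Dh)\ge e$.
\end{lemma}

\begin{proof}
(a) At a finite point, differentiation lowers the order by at most one. At infinity, $\deg h\le K-2-e$ implies $\deg Dh\le K-1-e$.

(b) It is enough to find, for each $j=0,\ldots,e-1$, a polynomial $h_j\in P_{K-1}$ with $\ord_c(Dh_j)=j$. For then we can remove the terms of $u$ of orders $0,1,\ldots,e-1$ at $c$, one after the other, by subtracting multiples of the $Dh_j$. There are three cases.

{\em Case 1: $c\neq0,\infty$.} Take $h_j=(z-c)^{j+1}$. Its degree is at most $e\le K-1$, and
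\[
Dh_j\equiv(j+1)\,c\,(z-c)^j\pmod{(z-c)^{j+1}} .
\]
Here $j+1\neq0$ in $F$, because $1\le j+1\le\kappa$ and $\kappa!\neq0$.

{\em Case 2: $c=0$.} Take $h_j=z^j$. By (\ref{eqD}), $Dh_j\equiv(\alpha+j)z^j\pmod{z^{j+1}}$. Here $\alpha+j\neq0$, because $j\le\kappa-1$ and $(\alpha)_\kappa\neq0$.

{\em Case 3: $c=\infty$.} Take $h_j=z^{K-1-j}$. By (\ref{eqD}), $Dh_j$ has degree exactly $K-j$.
\end{proof}

The local solutions can be combined, by the second inequality in (\ref{eqbudget}).

\begin{lemma}\label{lglobal}
Assume (\ref{eqcond}). Let $(e_c)_{c\in\PP^1}$ be non-negative integers that satisfy (\ref{eqbudget}). Then for every $u\in P_K$ there is $h\in P_{K-1}$ such that $\ord_c(u-Dh)\ge e_c$ for all $c\in\PP^1$.
\end{lemma}

\begin{proof}
Let $S=\{c:e_c>0\}$ and $M=\sum_{c\in S}(e_c+1)$, so that $M\le K$. If $S$ is empty, take $h=0$. Otherwise, every $c\in S$ satisfies $1\le e_c\le\min(\kappa,K-1)$. By Lemma~\ref{llocal}(b), there is $h_c\in P_{K-1}$ with $\ord_c(u-Dh_c)\ge e_c$.

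For $c\in S$, let $U_c=\{h\in P_{K-1}:\ord_ch\ge e_c+1\}$. This subspace has codimension $e_c+1$. Consider the natural map
\[
P_{K-1}\longrightarrow\bigoplus_{c\in S}P_{K-1}/U_c .
\]
Its source has dimension $K$, and its target has dimension $M$. Its kernel is
\[
\Big(\prod_{c\in S\setminus\{\infty\}}(z-c)^{e_c+1}\Big)\,P_{K-1-M},
\]
which has dimension $K-M$. So the map is surjective.

Choose $h\in P_{K-1}$ with $h-h_c\in U_c$ for all $c\in S$. By Lemma~\ref{llocal}(a), $\ord_c D(h-h_c)\ge e_c$. Therefore $\ord_c(u-Dh)\ge e_c$ for all $c\in S$. There is nothing to check at the other points.
\end{proof}

\section{Nondegeneracy of the factorial tensor}\label{sproof}

In this section we prove Theorem~\ref{tmain}.

\subsection{Sufficiency}

Assume (\ref{eqcond}), and suppose that $(f_1,\ldots,f_r)$ is a witness for $H_\alpha$. Define $W$ and $e_c$ by (\ref{eqW}) and (\ref{eqe}). Then $\lambda_\alpha(W)=0$.

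By Lemma~\ref{lbudget}, the $e_c$ satisfy (\ref{eqbudget}). Apply Lemma~\ref{lglobal} to the constant polynomial $u=1$. It gives $h\in P_{K-1}$ with $\ord_c(1-Dh)\ge e_c$ for all $c$. By Lemma~\ref{ltangent}, $1-Dh\in W$. Using (\ref{eqparts}), we obtain
\[
1=\lambda_\alpha(1)=\lambda_\alpha(1-Dh)=0 .
\]
This contradiction shows that $H_\alpha$ is nondegenerate.

\subsection{Necessity}

Suppose (\ref{eqcond}) fails. We claim that there is $c\in\bar F$ such that $\lambda_\alpha$ vanishes on all multiples of $(z-c)^\kappa$.

If $(\alpha)_\kappa=0$, then $(\alpha)_s=0$ for all $s\ge\kappa$, and we take $c=0$.

If $\kappa!=0$, then the characteristic is a prime $p\le\kappa$. For every $s$,
\[
\prod_{j=0}^{p-1}(\alpha+s+j)=\alpha^p-\alpha,
\qquad\text{and hence}\qquad
(\alpha)_{s+p}=(\alpha^p-\alpha)(\alpha)_s .
\]
So $\lambda_\alpha$ vanishes on all multiples of $z^p-(\alpha^p-\alpha)$. This polynomial equals $(z-c)^p$, where $c^p=\alpha^p-\alpha$. Since $p\le\kappa$, the claim follows.

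Now take $f_a=(z-c)^{k_a}$. For every $a$, the product $\prod_{b\neq a}f_b=(z-c)^{K-k_a}$ is a multiple of $(z-c)^\kappa$. Hence $\lambda_\alpha(W)=0$, and $(f_1,\ldots,f_r)$ is a witness.

This proves the equivalence. The last statement of the theorem follows, since $(1)_\kappa=\kappa!$. \qed

\medskip
\noindent{\em Remark:} Restrict each index of $H_1$ to an interval, and let $o$ be the sum of the left endpoints. The resulting subtensor is $o!\,H_{o+1}$ in a smaller format, whose parameter $\kappa'$ satisfies $o+\kappa'\le K$. So in characteristic zero or greater than $K$, all these subtensors are nondegenerate at the same time.

\section{Consequences}\label{sconsequences}

In this section we deduce the remaining results of the introduction.

\subsection{Proof of Theorem~\ref{tinteger}}

The reduction of the tensor modulo $p$ is $H_1$ over $\F_p$. It is nondegenerate by Theorem~\ref{tmain}. By Lemma~\ref{lreduction}(a), the integer tensor is nondegenerate over $\C$. \qed

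\subsection{Proof of Theorem~\ref{tproduct}}

Let $\Delta(\alpha)=\Det(H_\alpha)\in\Z[\alpha]$. By Theorem~\ref{tmain} over $\C$, the complex roots of $\Delta$ are exactly $0,-1,\ldots,-(\kappa-1)$. Hence $\Delta=C\prod_{j}(\alpha+j)^{m_j}$ with all $m_j>0$. The constant $C$ is the leading coefficient of $\Delta$, so it is a nonzero integer.

The product is monic. So a prime $p$ divides $C$ if and only if $\Delta$ vanishes at every $\alpha\in\bar\F_p$. By Lemma~\ref{lreduction}(b), this means that $H_\alpha$ is degenerate for every $\alpha\in\bar\F_p$. By Theorem~\ref{tmain}, this happens if and only if $p\le\kappa$. \qed

\subsection{Proof of Theorem~\ref{tci}}

Let $f_1,\ldots,f_l$ be nonzero polynomials at which all the $G_j$ vanish, and put $f=\prod_bf_b^{d_b}$. By Euler's identity, the differentials $dG_j$ at this point vanish along the rescalings of the $f_b$. So they descend to the tangent space of the product of projective spaces. By the Jacobian criterion, it suffices to show that they are linearly independent.

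Suppose $\sum_jy_j\,dG_j=0$, where $y=\sum_jy_jz^j\in P_{c-1}$ is nonzero. Differentiation in the $b$-th group of variables gives
\[
d_b\,\lambda_1\big(y\cdot(f/f_b)\cdot h\big)=0\qquad\text{for all }h\in P_{n_b}.
\]
By the assumption on the characteristic, $d_b\neq0$ in $F$. The equations $G_j=0$ say that $\lambda_1(hf)=0$ for all $h\in P_{c-1}$.

Consider the tuple consisting of $y$, followed by $d_b$ copies of $f_b$ for each $b$. The two sets of equations say that this tuple is a witness for $H_1$, in a format with $K=c-1+\sum_bd_bn_b$. Since $\kappa\le K$, this contradicts Theorem~\ref{tmain}. \qed

\section{Discussion}\label{sdiscuss}

Theorem~\ref{tmain} and Proposition~\ref{ptoric} together give explicit nondegenerate tensors in all formats over all fields, except the fields algebraic over $\F_p$ with $p\le\kappa$. For these fields we have not solved Problem~\ref{pmain}. In particular, we do not know a polynomial time construction of nondegenerate $n\times n\times n$ tensors over $\F_2$, or over extensions of $\F_2$ of polynomial degree.

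By Theorem~\ref{tmain}, no choice of $\alpha$ helps in this range. A common remedy in small characteristic is to replace the derivative by a difference operator $h(z)\mapsto h(qz)$. The proof does not survive this change. To control $e$ Taylor coefficients of the output at $c$, a difference operator needs $e$ coefficients of the input at each of the two points $c$ and $qc$. This costs $2e$, whereas (\ref{eqbudget}) pays for only $e+1$. The gap appears as soon as $e=2$, that is, as soon as three of the $f_a$ have a common root.

Nondegeneracy is preserved by a change of basis in each of the $r$ directions. So Theorem~\ref{tmain} also extends the basis-scrambling sampler of \cite{Nkeys} to all formats in characteristic $p>\kappa$. Its output is always nondegenerate, but it is isomorphic to a highly structured tensor, and we make no claim about its cryptographic security. It would be useful to have an explicit nondegenerate family with many moduli.

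Finally, the constant $C$ and the exponents $m_j$ in Theorem~\ref{tproduct} remain to be computed. This would give a closed formula for a hyperdeterminant in every admissible format.

\end{document}
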